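\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\calH{\mathcal{H}}
\newcommand\calB{\mathcal{B}}
\newcommand\calM{\mathcal{M}}
\newcommand\MB{\mathcal{M}^1_{\mathcal B}}
\newcommand\eps{\varepsilon}
\newcommand\LL{\mathbin{\llcorner}}
\newcommand\weakto{\rightharpoonup}
\newcommand\weakstarto{\overset{*}{\rightharpoonup}}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sym{sym}
\newcommand\Id{\mathrm{Id}}
\newcommand\SO{\mathrm{SO}}
\newcommand\rel{\mathrm{rel}}
\newcommand\loc{\mathrm{loc}}
\newcommand\skw{\mathrm{skew}}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
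\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE The line-tension limit for dislocations with mixed growth:\\[1mm]
a short proof by calibration}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We give a short proof of the theorem of Conti, Garroni and Marziani on compactness and
$\Gamma$-convergence to a line-tension energy for dilute dislocations in three dimensions,
with an elastic energy of subquadratic growth, in finite and in infinitesimal kinematics.
The lower bound comes from one integration by parts against a truncated stress potential.
The upper bound comes from gluing the strains of straight dislocations in thin double cones.
No Green's function of elasticity and no cell problem on cylinders is needed.
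\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Many models in materials science involve fields which are gradients only away from a set of
codimension two, and one would like to know the effective energy carried by that set.
For dislocations in a crystal $\Omega\subset\R^3$ the field is the strain
$\beta:\Omega\to\R^{3\times3}$, the set is a curve $\gamma$ with unit tangent $t$, and
\begin{equation*}
 \curl\beta=\eps\, b\otimes t\,\calH^1\LL\gamma .
\end{equation*}
Here $\eps$ is the lattice spacing and the Burgers vector $b$ lies in a Bravais lattice $\calB$.
The strain has a singularity of size $\eps/\dist(\cdot,\gamma)$. If the energy density $W$ is
quadratic near its minimizers and grows with an exponent $p<2$ at infinity, then
$\int_\Omega W(\beta)\,dx$ is finite and of order $\eps^2\log\frac1\eps$.
Conti, Garroni and Marziani \cite[Theorem~3.6]{CGMar} proved that for dilute dislocations
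the energy, divided by this factor, $\Gamma$-converges to
\begin{equation*}
 \int_\Omega\frac12\C_Q\eta\cdot\eta\,dx+\int_\gamma\psi_\C^\rel(b,Qt)\,d\calH^1 ,
\end{equation*}
and that sequences of bounded energy are compact. In the limit $Q$ is a constant rotation,
$\eta$ is a curl-free strain, and $\psi_\C^\rel$ is the relaxation of the energy per unit
length of a straight dislocation. We give a new and much shorter proof of this theorem, under
the same assumptions and for the same convergence. The second theorem of \cite{CGMar}, on
core cutoffs and mollified dislocation densities, is not considered here.

The main difficulty is the sharp lower bound for one straight dislocation. In \cite{CGMar} it
rests on a rigidity estimate for cylinders with an arbitrarily thin hole, on a contradiction
argument which selects a good scale and linearizes there, and on the asymptotics of a linear
cell problem from \cite{CGO}. A separate coercivity estimate is used for compactness.
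We replace all of this by a calibration. The stress of a straight dislocation is the curl of a
potential with a logarithmic singularity. Testing $\curl\beta$ with a truncation of this
potential gives the work of the stress on $\beta$, and Young's inequality should turn the work
into a lower bound on the energy. Since $W$ is not convex and vanishes on all rotations, this
last step fails as it stands. It becomes correct for small stresses once a small multiple of
$|\beta-Q|^2\wedge|\beta-Q|^p$ is added to $W$, and the added term is controlled by rigidity on
a ball. The resulting estimate is uniform in the Burgers vector, so it also bounds the mass of
the dislocations.

For the upper bound, \cite{CGMar} solves the equations of anisotropic elasticity in $\R^3$,
relates the Green's function to the strain of a straight dislocation, and identifies the limit
of the energy by differentiation of measures. We place the strain of a straight dislocation in
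a thin double cone around each segment. This creates an error in the curl which lies in
$L^{6/5}$. It can therefore be removed by a field in $L^2$, which is invisible on the
logarithmic scale.

Section~\ref{sec:prelim} introduces the line tension and Section~\ref{sec:main} states the
theorem. The calibration is in Section~\ref{sec:ball}. Compactness and the lower bound follow
in Section~\ref{sec:lb}, the upper bound is in Section~\ref{sec:ub}, and
Section~\ref{sec:proof} collects the results. Apart from classical inequalities we use three
published tools, all of which also enter the original proof: rigidity with mixed growth
\cite{CDM}, the Bourgain--Brezis estimate \cite{BB,VS}, and the theory of lattice-valued
currents in \cite{CGMas}. We use no result from \cite{CGMar} or \cite{CGO}.

In three dimensions the line-tension limit was first derived by Conti, Garroni and Ortiz
\cite{CGO} in linear elasticity. It was extended to nonlinear energies of quadratic growth in
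\cite{GMS} and to a discrete model in \cite{CGOdisc}. From \cite{CGO,CGMar} we take the
formula for $\psi_\C$ and the general plan: localize near the segments, relax at the level of
line energies, and recover polyhedral dislocations with a singular field that does not depend
on $\eps$. The analysis in two dimensions is older, see \cite{CL,GLP} for linear and
\cite{SZ,MSZ} for nonlinear models. There diluteness is not needed \cite{DGP,Gin}.
The idea of subtracting a field with the same curl before applying rigidity is used in
\cite{GLP,MSZ,CG}, and our compactness argument for the strains is a local version of the one
of Conti and Garroni \cite{CG}. The linearization away from the lines is the standard one of
\cite{FJM,DNP}. Stress potentials of straight dislocations \cite{Stroh} and lower bounds by
complementary energy are classical. To our knowledge they have not been used before to prove
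this limit.

\section{Dislocation lines and their energy}\label{sec:prelim}

The operators $\curl$, $\Div$ and $v\times\cdot$ act on matrices row by row. We write
$B_R(x)$ for open balls, $B_R:=B_R(0)$, $(U)_\delta$ for the $\delta$-neighbourhood of $U$,
$\sym F:=\frac12(F+F^T)$, and $\wedge$, $\vee$ for minimum and maximum. The constant $c$ may
change from line to line.

\subsection{Straight dislocations}

Let $\C$ be a symmetric linear map on $\R^{3\times3}$ with
\begin{equation}\label{eq:C}
 \tfrac1c|\sym F|^2\le\C F\cdot F\le c|\sym F|^2 .
\end{equation}
Given $t\in S^2$ we use cylindrical coordinates $x=re_r(\theta)+zt$, with $(e_r,e_\theta,t)$
positively oriented. A \emph{profile} for $(b,t)\in\R^3\times S^2$ is a function
\begin{equation*}
 G(\theta)=f(\theta)\otimes e_\theta+g\otimes e_r,\qquad
 f\in L^2((0,2\pi);\R^3),\quad\int_0^{2\pi}f\,d\theta=b,\quad g\in\R^3 .
\end{equation*}
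The field $G/r$ differs from $b\otimes e_\theta/(2\pi r)$ by the gradient of
$g\log r+\int_0^\theta(f-\frac b{2\pi})$. Hence
\begin{equation}\label{eq:curlG}
 \curl(G/r)=b\otimes t\,\calH^1\LL\R t .
\end{equation}
As in \cite{CGO,CGMar}, the unrelaxed line tension is
\begin{equation}\label{eq:psi}
 \psi_\C(b,t):=\inf\Big\{\int_0^{2\pi}\frac12\C G\cdot G\,d\theta:\
 G\text{ is a profile for }(b,t)\Big\}.
\end{equation}

\begin{lemma}\label{lem:profile}
The function $\psi_\C$ is quadratic in $b$, and
\begin{equation}\label{eq:psibounds}
 \tfrac1c|b|^2\le\psi_\C(b,t)\le c|b|^2,\qquad
 \psi_\C(b,t')\le(1+c|t-t'|)\,\psi_\C(b,t).
\end{equation}
Problem \eqref{eq:psi} has a unique minimizer $G$. There are $a\in\R^3$ and smooth
$2\pi$-periodic functions $k,m:\R\to\R^3$ such that
\begin{equation}\label{eq:EL}
 \C G=a\otimes e_\theta+k'\otimes e_r+m\otimes t,\qquad a\cdot b=2\psi_\C(b,t),
\end{equation}
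and $|a|+\|G\|_{C^1}+\|k\|_{C^1}+\|m\|_{C^1}\le c|b|$.
\end{lemma}

\begin{proof}
For any profile, $g\cdot e_r=(\sym G)e_r\cdot e_r$ and $g\cdot t=2(\sym G)e_r\cdot t$.
Squaring and integrating gives $|g|\le c\|\sym G\|_{L^2}$. Since
$|f|\le2|\sym(f\otimes e_\theta)|\le2|\sym G|+2|g|$, we get
$|b|\le c\|G\|_{L^2}\le c\|\sym G\|_{L^2}$. So \eqref{eq:psi} is a coercive quadratic problem.
It has a unique minimizer $G$, which is linear in $b$. Comparison with $f=b/2\pi$, $g=0$ gives
$\|G\|_{L^2}\le c|b|$ and the first part of \eqref{eq:psibounds}. For the second part choose
$P\in\SO(3)$ with $Pt=t'$ and $|P-\Id|\le c|t-t'|$, and use $GP^T$ as a profile for $(b,t')$.

Variations of $f$ show that $(\C G)e_\theta$ is a constant $a$, and $|a|\le c|b|$. The map
$v\mapsto\C(v\otimes e_\theta)e_\theta$ is uniformly positive definite and smooth in $\theta$.
Solving $(\C G)e_\theta=a$ for $f$, we see that $G$ is smooth and periodic with
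$\|G\|_{C^1}\le c|b|$. Variations of $g$ give $\int_0^{2\pi}(\C G)e_r\,d\theta=0$, so that
$k(\theta):=\int_0^\theta(\C G)e_r$ is periodic. Set $m:=(\C G)t$. Finally,
$2\psi_\C(b,t)=\int_0^{2\pi}(a\cdot f+k'\cdot g)\,d\theta=a\cdot b$.
\end{proof}

\subsection{Dislocation measures and relaxation}

Fix a lattice $\calB=F_*\Z^3$ with $\det F_*\ne0$. For $U\subseteq\R^3$ open, $\MB(U)$ is the set
of finite measures $\mu=b\otimes t\,\calH^1\LL\gamma$ with $\Div\mu=0$ in $U$, where
$\gamma\subset U$ is $1$-rectifiable, $t$ is its unit tangent, and $b$ takes values in $\calB$.
Weak-$*$ convergence in $U$ is tested with $C_c(U)$. We call $\mu$ \emph{polyhedral} if it is a
finite sum $\sum_ib_i\otimes t_i\,\calH^1\LL s_i$ with constants $b_i\neq0$ and closed segments
$s_i$ which meet at most at common endpoints. For $\psi:\calB\times S^2\to[0,\infty)$ with
$\psi(-b,-t)=\psi(b,t)$ we set
\begin{gather*}
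 I_\psi(\mu,U):=\int_{\gamma\cap U}\psi(b,t)\,d\calH^1,\\
 \psi^\rel(b,t):=\inf\big\{I_\psi(\nu,B_{1/2}):\nu\in\MB(B_{1/2}),\
 \supp(\nu-b\otimes t\,\calH^1\LL(\R t\cap B_{1/2}))\subset\subset B_{1/2}\big\}.
\end{gather*}
The next statement collects Lemma~2.3 and Theorems~2.4, 2.1 and~3.1 of Conti, Garroni and
Massaccesi \cite{CGMas}. It concerns only measures on lines and involves no elasticity.

\begin{theorem}[From \cite{CGMas}]\label{thm:currents}
Let $U\subset\R^3$ be a bounded Lipschitz open set.
\begin{enumerate}
\item\label{it:ext} Every $\mu\in\MB(U)$ has an extension $\tilde\mu\in\MB(\R^3)$ with
$|\tilde\mu|(\R^3)\le c(U)|\mu|(U)$ and $|\tilde\mu|(\partial U)=0$.
\item\label{it:cpt} Every sequence of bounded mass in $\MB(\R^3)$ has a subsequence which
converges weakly-$*$ to an element of $\MB(\R^3)$.
\item\label{it:dens} For $\mu\in\MB(\R^3)$ and $\delta>0$ there are a polyhedral
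$P\in\MB(\R^3)$ and a $C^1$ diffeomorphism $f$ of $\R^3$ with $|f_\sharp\mu-P|(\R^3)\le\delta$
and $|Df(x)-\Id|+|f(x)-x|\le\delta$ for all $x$. Here $f_\sharp\mu$ is the push-forward as a
current, carried by $f(\gamma)$ with multiplicity $b\circ f^{-1}$.
\item\label{it:rel} If $\psi$ is Borel, $\psi(0,\cdot)=0$ and $\psi(b,t)\ge|b|/c$, then for all
$\mu\in\MB(U)$
\begin{equation*}
 I_{\psi^\rel}(\mu,U)=\inf\big\{\liminf_{j\to\infty}I_\psi(\mu_j,U):\
 \mu_j\in\MB(U),\ \mu_j\weakstarto\mu\big\}.
\end{equation*}
\end{enumerate}
\end{theorem}

\section{The model and the main result}\label{sec:main}

\subsection{Assumptions}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz open set, $p\in(1,2)$, and
\begin{equation*}
 q:=p\wedge\tfrac32,\qquad\Phi(s):=s^2\wedge s^p,\qquad L:=\log\tfrac1\eps .
\end{equation*}
The energy density $W:\R^{3\times3}\to[0,\infty)$ is Borel and of one of two types.

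\paragraph{Finite kinematics.} Let $K:=\SO(3)$. We assume that $W(FQ)=W(F)$ for all $Q\in K$
and that $W$ is twice differentiable near $\Id$. We set $\C:=D^2W(\Id)$.

\paragraph{Infinitesimal kinematics.} Let $K:=\R^{3\times3}_\skw$. We assume that $W(F+S)=W(F)$
for all $S\in K$ and that $W$ is twice differentiable near $0$. We set $\C:=D^2W(0)$.

\medskip
In both cases we require the mixed growth condition
\begin{equation}\label{eq:growth}
 \tfrac1c\Phi(\dist(F,K))\le W(F)\le c\,\Phi(\dist(F,K)).
\end{equation}
Expanding it at $\Id$, respectively at $0$, gives \eqref{eq:C}.

\begin{definition}\label{def:dilute}
A measure $\mu=b\otimes t\,\calH^1\LL\gamma$ on $\Omega$ is \emph{$(h,\alpha)$-dilute} if
$\gamma$ has no endpoints in $\Omega$ and is a union of finitely many closed segments in
$\overline\Omega$, each of length at least $h$, such that any two of them either have distance
at least $\alpha h$, or share an endpoint and form an angle of at least $\alpha$.
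\end{definition}

We fix parameters $h_\eps,\alpha_\eps>0$ with
\begin{equation}\label{eq:dilute}
 h_\eps\to0,\qquad\alpha_\eps\to0,\qquad\log\frac1{\alpha_\eps h_\eps}=o(L)
 \qquad\text{as }\eps\to0 .
\end{equation}
For $(\mu,\beta)\in\calM^1_{\eps\calB}(\Omega)\times L^1(\Omega;\R^{3\times3})$ the energy is
\begin{equation*}
 F_\eps[\mu,\beta]:=\begin{cases}\displaystyle\frac1{\eps^2L}\int_\Omega W(\beta)\,dx,
 &\text{if $\curl\beta=\mu$ and $\mu$ is $(h_\eps,\alpha_\eps)$-dilute,}\\
 \infty,&\text{otherwise.}\end{cases}
\end{equation*}

\subsection{The $\Gamma$-convergence theorem}

\begin{definition}\label{def:conv}
Let $\mu\in\MB(\Omega)$, $\eta\in L^1_\loc(\Omega;\R^{3\times3})$ and $Q\in\SO(3)$. In finite
kinematics, $(\mu_\eps,\beta_\eps)$ converges to $(\mu,\eta,Q)$ if $\mu_\eps/\eps\weakstarto\mu$
in $\Omega$ and there are rotations $Q_\eps\to Q$ with
\begin{equation*}
 \frac{Q_\eps^T\beta_\eps-\Id}{\eps\sqrt L}\weakto\eta\quad\text{in }L^q_\loc(\Omega;\R^{3\times3}).
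\end{equation*}
In infinitesimal kinematics, $(\mu_\eps,\beta_\eps)$ converges to $(\mu,\eta)$ if
$\mu_\eps/\eps\weakstarto\mu$ in $\Omega$ and $\beta_\eps/(\eps\sqrt L)\weakto\eta$ in
$L^q_\loc(\Omega;\R^{3\times3})$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.6]{CGMar}}]\label{thm:main}
Under the above assumptions $F_\eps$ $\Gamma$-converges, for the convergence of
Definition~\ref{def:conv}, to the following functional. In finite kinematics, with
$\C_Q\eta\cdot\eta:=\C(Q\eta Q^T)\cdot(Q\eta Q^T)$ and $\mu=b\otimes t\,\calH^1\LL\gamma$, it is
\begin{equation}\label{eq:limfin}
 \int_\Omega\frac12\C_Q\eta\cdot\eta\,dx+\int_\gamma\psi_\C^\rel(b,Qt)\,d\calH^1
\end{equation}
if $\eta\in L^2(\Omega;\R^{3\times3})$ and $\curl\eta=0$, and $\infty$ otherwise. In
infinitesimal kinematics it is given by the same formula with $Q=\Id$.

If $\Omega$ is connected, every sequence $(\mu_\eps,\beta_\eps)$ with $\eps\to0$ and bounded
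energy has a convergent subsequence. In infinitesimal kinematics this holds after subtracting a
constant skew-symmetric matrix from each $\beta_\eps$.
\end{theorem}

The last normalization is left implicit in \cite{CGMar}. It cannot be avoided, because every
constant skew-symmetric $\beta_\eps$ has zero energy.

\subsection{A common notation for the two kinematics}

For $A\in K$ we define a symmetric tensor $\C^A$, the quadratic form
$V_A(F):=\frac12\C^AF\cdot F$, and a line tension $\psi_A$ by
\begin{align*}
 \C^AF&:=\big(\C(FA^T)\big)A,&\psi_A(b,t)&:=\psi_\C(b,At)&&\text{in finite kinematics,}\\
 \C^AF&:=\C F,&\psi_A(b,t)&:=\psi_\C(b,t)&&\text{in infinitesimal kinematics.}
\end{align*}
In the first case $G\mapsto GA$ maps the profiles for $(b,At)$ onto those for $(b,t)$, and
$\C^A(GA)=(\C G)A$. Therefore in both cases Lemma~\ref{lem:profile} holds for $\C^A$ and
$\psi_A$, with constants independent of $A$. By \eqref{eq:psibounds},
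\begin{equation}\label{eq:psiA}
 \psi_A\le(1+c|A-A'|)\,\psi_{A'}\qquad\text{for }A,A'\in K.
\end{equation}
The invariance of $W$, Taylor's theorem and \eqref{eq:growth} give a bounded nondecreasing
function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{eq:taylor}
 |W(A+F)-V_A(F)|\le\omega(|F|)\,|F|^2\qquad\text{for all }A\in K,\ F\in\R^{3\times3}.
\end{equation}
Set $(A_\eps,A,H):=(Q_\eps,Q,Q\eta)$ in finite kinematics and $(A_\eps,A,H):=(0,0,\eta)$ in
infinitesimal kinematics. Then the convergence of the strains reads
\begin{equation}\label{eq:convH}
 A_\eps\to A,\qquad H_\eps:=\frac{\beta_\eps-A_\eps}{\eps\sqrt L}\weakto H\quad\text{in }L^q_\loc .
\end{equation}
Rotating the competitors in the definition of $\psi^\rel$, we see that \eqref{eq:limfin} equals
\begin{equation*}
 F_0[\mu,H,A]:=\int_\Omega V_A(H)\,dx+I_{\psi_A^\rel}(\mu,\Omega).
\end{equation*}
We shall use $\Phi(s+s')\le4\Phi(s)+4\Phi(s')$ without comment, as well as
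\begin{align}
 \lambda s&\le\Phi(s)&&\text{for }0<\lambda\le1,\ s\ge\lambda,\label{eq:Phi1}\\
 \int_0^R\Phi(s/r)\,r\,dr&=s^2\Big(\frac1{2-p}+\log\frac Rs\Big)&&\text{for }0<s\le R.\label{eq:Phi2}
\end{align}

\section{A straight dislocation in a ball}\label{sec:ball}

\subsection{Rigidity and Young's inequality}

We recall the result of Conti, Dolzmann and M\"uller \cite[Theorems~1.1 and~2.1]{CDM}. Let $U$
be a bounded connected Lipschitz set, $s\in(1,2)$, $u\in W^{1,1}(U;\R^3)$, and
$\dist(Du,K)=f_1+f_2$. Then $Du=A+F_1+F_2$ for some $A\in K$ and fields with
$\|F_1\|_{L^s}\le c\|f_1\|_{L^s}$ and $\|F_2\|_{L^2}\le c\|f_2\|_{L^2}$, where $c=c(U,s)$.

\begin{lemma}\label{lem:rigid}
Let $U$ be a connected union of finitely many bounded convex open sets, and let
$\Theta(s)=\Phi(s)$ or $\Theta(s)=s^q$. For every $\beta\in L^1(U;\R^{3\times3})$ with
$\curl\beta=0$ there is $A\in K$ with
\begin{equation*}
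 \int_U\Theta(|\beta-A|)\,dx\le c\int_U\Theta(\dist(\beta,K))\,dx .
\end{equation*}
The constant depends only on $p$ and $U$, and does not change if $U$ is rotated.
\end{lemma}

\begin{proof}
If $U$ is convex, $\beta$ is a gradient and we apply the result above. For $\Theta=\Phi$ we take
$s=p$ and let $f_1$ be the restriction of $\dist(\beta,K)$ to the set where it exceeds $1$. For
the other choice we take $s=q$ and $f_2=0$. In general we get a matrix $A_i$ for each convex
piece. If two pieces overlap, integration over the intersection bounds $\Theta(|A_i-A_j|)$ by
the right-hand side. As $U$ is connected, any $A_i$ will do. For $P\in\SO(3)$, the change of
variables $\beta\mapsto P^T\beta(P\,\cdot)P$ proves the last claim.
\end{proof}

The next lemma is the only place in this section where $W$ is linearized.

\begin{lemma}\label{lem:young}
For every $\kappa\in(0,1)$ there is $\lambda>0$ such that for all $A\in K$ and all
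$F,S,\tau\in\R^{3\times3}$ with $|\C^AS|+|\tau|\le\lambda$,
\begin{equation*}
 W(A+F)+2\kappa\Phi(|F|)\ge(\C^AS+\tau)\cdot F-V_A(S)-\frac{|\tau|^2}\kappa .
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\lambda_0\in(0,1]$ with $\omega(\lambda_0)\le\kappa$ and set $\lambda:=\kappa\lambda_0$.
If $|F|\le\lambda_0$, then \eqref{eq:taylor} and $V_A(F-S)\ge0$ give
$W(A+F)+\kappa|F|^2\ge V_A(F)\ge\C^AS\cdot F-V_A(S)$. We add
$\kappa|F|^2\ge\tau\cdot F-|\tau|^2/\kappa$. If $|F|>\lambda_0$, then
$\kappa\Phi(|F|)\ge\lambda|F|\ge(\C^AS+\tau)\cdot F$ by \eqref{eq:Phi1}.
\end{proof}

\subsection{Lower bound in a ball}

\begin{proposition}\label{prop:ball}
For every $\kappa\in(0,1)$ there is $\delta>0$ with the following property. Let
$b\in\R^3\setminus\{0\}$, $t\in S^2$ and $\beta\in L^1(B_1;\R^{3\times3})$ satisfy
\begin{equation*}
 \curl\beta=b\otimes t\,\calH^1\LL\R t\ \text{ in }B_1,\qquad E:=\int_{B_1}W(\beta)\,dx\le\delta .
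\end{equation*}
Then there is $A\in K$ such that
\begin{equation}\label{eq:ball}
 E\ge(2-\kappa)\,\psi_A(b,t)\log\frac1{|b|}\qquad\text{and}\qquad
 |b|+\|\beta-A\|_{L^1(B_1)}\le cE^{1/2},
\end{equation}
where $c$ depends only on $W$ and $p$.
\end{proposition}

\begin{proof}
In this proof $c_\kappa$ may depend on $\kappa$, and $c$ may not. We take $\delta\le1$. By
\eqref{eq:Phi1}, $s\le\lambda+\Phi(s)/\lambda$ for all $s\ge0$ and $\lambda\in(0,1]$. Optimizing
in $\lambda$ we get, for $U\subseteq B_1$,
\begin{equation}\label{eq:L1}
 \int_U\Phi(|F|)\,dx\le cE\quad\Longrightarrow\quad\int_U|F|\,dx\le cE^{1/2}.
\end{equation}

\emph{Step 1. The Burgers vector is small.} Use orthonormal coordinates with third axis $t$,
and let $U$ be the union of the four convex sets $\{x\in B_1:\pm x_i>\frac14\}$, $i=1,2$. In $U$
we have $\curl\beta=0$, so Lemma~\ref{lem:rigid} and \eqref{eq:L1} give $A'\in K$ with
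$\|\beta-A'\|_{L^1(U)}\le cE^{1/2}$. Fix $\varphi\in C_c^\infty(B_1)$ which depends only on
$x_3$ in $B_1\setminus U$ and has $\int\varphi(zt)\,dz=1$. Then
$\curl(\varphi t)=\nabla\varphi\times t$ vanishes outside $U$, and
\begin{equation*}
 |b|=\Big|\int_U(\beta-A')\curl(\varphi t)\,dx\Big|\le cE^{1/2}.
\end{equation*}
So we can make $\Lambda:=\log\frac1{|b|}$ as large as we like by decreasing $\delta$. In
particular we assume $\Lambda\ge1$.

\emph{Step 2. Rigidity.} The field $\beta_0:=b\otimes e_\theta/(2\pi r)$ has the same curl as
$\beta$, and $\int_{B_1}\Phi(|\beta_0|)\,dx\le c|b|^2\Lambda$ by \eqref{eq:Phi2}.
Lemma~\ref{lem:rigid}, applied to $\beta-\beta_0$ in $B_1$, gives $A\in K$ such that
$F:=\beta-A$ obeys
\begin{equation}\label{eq:rigball}
 \int_{B_1}\Phi(|F|)\,dx\le c\,(E+|b|^2\Lambda).
\end{equation}

\emph{Step 3. Calibration.} Write $\psi:=\psi_A(b,t)$, and let $G,a,k,m$ be given by
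Lemma~\ref{lem:profile} for $\C^A$. For $\rho\in(0,1)$ define
\begin{equation*}
 \Psi:=\log\frac1{r\vee\rho}\;a\otimes t
 +\Big(\frac r\rho\wedge1\Big)\big(k(\theta)\otimes t+m(\theta)\otimes e_\theta\big).
\end{equation*}
This field is Lipschitz. Away from the axis, for scalar functions $\phi(\theta)$,
\begin{equation*}
 \curl\big(\log\tfrac1r\;t\big)=\frac{e_\theta}r,\qquad
 \curl(\phi\,t)=\frac{\phi'e_r}r,\qquad\curl(\phi\,e_\theta)=\frac{\phi\,t}r .
\end{equation*}
By \eqref{eq:EL} it follows that $\curl\Psi=\C^AG/r$ for $r>\rho$. For $r<\rho$ we have
$|\curl\Psi|\le c|b|/\rho$. Fix a radial $\zeta\in C_c^\infty(B_1;[0,1])$ with
$\int\zeta(zt)\,dz\ge2-\kappa$, and split
\begin{equation*}
 \curl(\zeta\Psi)=\C^AS+\tau,\qquad S:=\zeta\,\frac Gr\,\chi_{\{r>\rho\}},\qquad
 \tau:=\nabla\zeta\times\Psi+\zeta\chi_{\{r<\rho\}}\curl\Psi .
\end{equation*}
Since $|\tau|\le c_\kappa|b|\,\big(1+\log\frac1{r\vee\rho}+\frac1\rho\chi_{\{r<\rho\}}\big)$, we have
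\begin{equation*}
 \int_{B_1}|\tau|^2dx\le c_\kappa|b|^2,\qquad|\C^AS|+|\tau|\le c_\kappa\frac{|b|}\rho .
\end{equation*}
We choose $\rho:=M|b|$, with $M\ge1$ depending only on $\kappa$ and so large that
Lemma~\ref{lem:young} applies at every point. For $\delta$ small we have $\rho<1$.

The field $\zeta\Psi$ is Lipschitz with compact support, so by mollification it is an
admissible test field for $\curl F$. On the axis $\Psi=\log\frac1\rho\;a\otimes t$, and
$a\cdot b=2\psi$. Hence
\begin{equation*}
 \int_{B_1}\curl(\zeta\Psi)\cdot F\,dx=a\cdot b\,\log\frac1\rho\int\zeta(zt)\,dz
 \ge(4-2\kappa)\,\psi\log\frac1\rho .
\end{equation*}
On the other hand,
\begin{equation*}
 \int_{B_1}V_A(S)\,dx\le\int_{-1}^1\int_\rho^1\int_0^{2\pi}V_A(G)\,d\theta\,\frac{dr}r\,dz
 =2\psi\log\frac1\rho .
\end{equation*}
Integrating the inequality of Lemma~\ref{lem:young} over $B_1$ we obtain
\begin{equation*}
 E+2\kappa\int_{B_1}\Phi(|F|)\,dx\ge(2-2\kappa)\,\psi\log\frac1\rho-c_\kappa|b|^2 .
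\end{equation*}
We insert \eqref{eq:rigball}, $\log\frac1\rho=\Lambda-\log M$ and $|b|^2\le c\psi$, and find
\begin{equation*}
 (1+c\kappa)E\ge(2-c\kappa)\,\psi\Lambda-c_\kappa\psi .
\end{equation*}
If $\delta$ is small then $c_\kappa\le\kappa\Lambda$, and $E\ge(2-c\kappa)\psi\Lambda$.
Replacing $\kappa$ by $\kappa/c$ gives the first estimate in \eqref{eq:ball}. It implies
$|b|^2\Lambda\le cE$, so the bound on $\|\beta-A\|_{L^1}$ follows from \eqref{eq:rigball} and
\eqref{eq:L1}.
\end{proof}

\section{Compactness and the lower bound}\label{sec:lb}

In this section $\eps\to0$ along a sequence, and we consider pairs with
\begin{equation}\label{eq:bound}
 F_\eps[\mu_\eps,\beta_\eps]\le E_0<\infty .
\end{equation}

\subsection{Energy near the lines}

\begin{proposition}\label{prop:lines}
Assume \eqref{eq:bound} and let $\Omega'\subset\subset\Omega$ be open. Then
\begin{equation}\label{eq:mass}
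 \limsup_{\eps\to0}\frac1\eps|\mu_\eps|(\Omega')\le cE_0,
\end{equation}
with $c$ independent of $\Omega'$. If also \eqref{eq:convH} holds, there are open sets
$Z_\eps\subset\Omega$ with $|Z_\eps|\to0$ and
\begin{equation}\label{eq:lines}
 (1-o(1))\,I_{\psi_A}(\mu_\eps/\eps,\Omega')\le\frac1{\eps^2L}\int_{Z_\eps}W(\beta_\eps)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Write $h=h_\eps$, $\alpha=\alpha_\eps$, and set $R:=\alpha^2h/4$. By \eqref{eq:dilute},
$R=\eps^{o(1)}$. Cut the segments of Definition~\ref{def:dilute} into pieces with length in
$[h,2h]$, and keep those which meet $\Omega'$ and on which $\mu_\eps$ does not vanish. For
small $\eps$ their $R$-neighbourhoods lie in a fixed $\Omega''\subset\subset\Omega$. Since
$\Div\mu_\eps=0$, the Burgers vector is constant on each piece.

Remove a length $\alpha h$ from both ends of each piece. On the rest, line up as many disjoint
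open balls of radius $R$ as possible, each with a diameter contained in it. These diameters
cover at least a fraction $1-3\alpha$ of the piece. By diluteness, each centre has distance at
least $\alpha h\sin\alpha\ge2R$ from all other segments. So all the balls are disjoint, and in
each ball $D=B_R(x_D)$ the measure $\mu_\eps$ equals $\eps b_D\otimes t_D\,\calH^1$ on a
diameter, with $b_D\in\calB\setminus\{0\}$. Let $Z_\eps$ be the union of the balls.

On $B_1$ the field $\beta_\eps(x_D+R\,\cdot)$ has Burgers vector $\eps b_D/R$ and energy
\begin{equation*}
 R^{-3}\int_DW(\beta_\eps)\,dx\le E_0R^{-3}\eps^2L\le\eps^{2-o(1)} .
\end{equation*}
Here and below $o(1)$ is uniform in $D$. We apply Proposition~\ref{prop:ball}, with
$\kappa\to0$ slowly enough, and obtain $A_D\in K$. The second estimate in \eqref{eq:ball} gives
\begin{equation}\label{eq:AD}
 \frac{\eps|b_D|}R+R^{-3}\|\beta_\eps-A_D\|_{L^1(D)}\le\eps^{1-o(1)} .
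\end{equation}
In particular $\log\frac R{\eps|b_D|}\ge(1-o(1))L$. As $\psi_{A_D}$ is quadratic in $b$, the
first estimate in \eqref{eq:ball}, multiplied by $R^3$ and summed over the balls, gives
\begin{equation}\label{eq:sum}
 (1-o(1))\sum_D2R\,\psi_{A_D}(b_D,t_D)\le\frac1{\eps^2L}\int_{Z_\eps}W(\beta_\eps)\,dx\le E_0 .
\end{equation}
Because $\calB$ is discrete, $1\le c|b_D|\le c\,\psi_{A_D}(b_D,t_D)$. This proves
\eqref{eq:mass}. It also shows that there are at most $cE_0/R$ balls, so that $|Z_\eps|\to0$.

If \eqref{eq:convH} holds, then $R^{-3}\|\beta_\eps-A_\eps\|_{L^1(\Omega'')}\le\eps^{1-o(1)}$.
Comparing with \eqref{eq:AD} we get $|A_D-A|\le|A_D-A_\eps|+|A_\eps-A|=o(1)$. Now
\eqref{eq:lines} follows from \eqref{eq:sum} and \eqref{eq:psiA}.
\end{proof}

\subsection{Compactness}

We use the estimate of Bourgain and Brezis \cite{BB}, see also the elementary proof in
\cite{VS}. For every finite divergence-free measure $\nu$ on $\R^3$ there is $\xi$ with
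\begin{equation}\label{eq:BB}
 \curl\xi=\nu,\qquad\|\xi\|_{L^{3/2}(\R^3)}\le c|\nu|(\R^3).
\end{equation}
It is stated there for $\nu\in L^1$ and extends to measures by mollification.

\begin{proposition}\label{prop:cpt}
Assume \eqref{eq:bound} and let $\Omega$ be connected. There are $A_\eps\in K$ such that, along
a subsequence, $\mu_\eps/\eps\weakstarto\mu\in\MB(\Omega)$ and
$(\beta_\eps-A_\eps)/(\eps\sqrt L)$ converges weakly in $L^q_\loc(\Omega;\R^{3\times3})$.
\end{proposition}

\begin{proof}
For the measures we apply \eqref{eq:mass} and
Theorem~\ref{thm:currents}(\ref{it:ext}),(\ref{it:cpt}) on an exhaustion of $\Omega$ by Lipschitz
sets, and take a diagonal subsequence. The limit has mass at most $cE_0$.

Let $U\subset\subset\Omega$ be a connected finite union of balls, and choose a Lipschitz set
$\Omega'$ with $U\subset\Omega'\subset\subset\Omega$. By \eqref{eq:mass},
Theorem~\ref{thm:currents}(\ref{it:ext}) and \eqref{eq:BB}, there are fields $\xi_\eps$ with
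$\curl\xi_\eps=\mu_\eps$ in $\Omega'$ and $\|\xi_\eps\|_{L^{3/2}}\le c\eps$. Treating the sets
where $\dist(\beta_\eps,K)\le1$ and $\dist(\beta_\eps,K)>1$ separately, and using $q\le p<2$,
\begin{equation*}
 \|\dist(\beta_\eps,K)\|_{L^q(\Omega)}\le c(\eps^2L)^{1/2}+c(\eps^2L)^{1/q}\le c\,\eps\sqrt L .
\end{equation*}
Since $q\le\frac32$, Lemma~\ref{lem:rigid} applied to $\beta_\eps-\xi_\eps$ gives
$A_\eps^U\in K$ with $\|\beta_\eps-A_\eps^U\|_{L^q(U)}\le c(U)\,\eps\sqrt L$. Let $A_\eps$ be
the matrix obtained for one fixed ball $U_0$. If $U\supseteq U_0$, comparison on $U_0$ gives
$|A^U_\eps-A_\eps|\le c(U)\,\eps\sqrt L$. Every compact subset of $\Omega$ lies in such a $U$.
So $(\beta_\eps-A_\eps)/(\eps\sqrt L)$ is bounded in $L^q_\loc$, and $q>1$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lb}
Assume \eqref{eq:bound}, \eqref{eq:convH} and $\mu_\eps/\eps\weakstarto\mu\in\MB(\Omega)$. Then
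$\curl H=0$, $H\in L^2(\Omega;\R^{3\times3})$, and
$F_0[\mu,H,A]\le\liminf_{\eps\to0}F_\eps[\mu_\eps,\beta_\eps]$.
\end{proposition}

\begin{proof}
Since $\curl H_\eps=\mu_\eps/(\eps\sqrt L)\weakstarto0$, we have $\curl H=0$. Fix a Lipschitz set
$\Omega'\subset\subset\Omega$ and take $Z_\eps$ from Proposition~\ref{prop:lines}. By
\eqref{eq:lines} and Theorem~\ref{thm:currents}(\ref{it:rel}),
\begin{equation}\label{eq:lb1}
 I_{\psi_A^\rel}(\mu,\Omega')\le\liminf_{\eps\to0}\frac1{\eps^2L}\int_{Z_\eps}W(\beta_\eps)\,dx .
\end{equation}
Choose $M_\eps\to\infty$ so slowly that
$\big(\omega(\eps\sqrt LM_\eps)+|A_\eps-A|\big)M_\eps^2\to0$, and let
$Y_\eps:=\{x\in\Omega'\setminus Z_\eps:|H_\eps(x)|\le M_\eps\}$. By \eqref{eq:taylor},
$W(\beta_\eps)/(\eps^2L)\ge V_A(H_\eps)-o(1)$ uniformly on $Y_\eps$. As $H_\eps$ is bounded in
$L^q(\Omega')$ with $q>1$, we have $|\Omega'\setminus Y_\eps|\to0$ and
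$H_\eps\chi_{Y_\eps}\weakto H$ in $L^1(\Omega')$. By convexity of $V_A$,
\begin{equation}\label{eq:lb2}
 \int_{\Omega'}V_A(H)\,dx\le\liminf_{\eps\to0}\frac1{\eps^2L}\int_{Y_\eps}W(\beta_\eps)\,dx .
\end{equation}
The sets $Y_\eps$ and $Z_\eps$ are disjoint. Adding \eqref{eq:lb1} and \eqref{eq:lb2} and letting
$\Omega'$ increase to $\Omega$ proves the inequality.

In particular $e:=\sym\eta\in L^2(\Omega)$, where $\eta=Q^TH$ or $\eta=H$ according to the
kinematics. From $\curl\eta=0$ we get
$\partial_k\eta_{ij}=\partial_ke_{ij}+\partial_je_{ik}-\partial_ie_{jk}\in W^{-1,2}(\Omega)$.
A distribution on a bounded Lipschitz set whose gradient is in $W^{-1,2}$ belongs to $L^2$
(Lions' lemma, see \cite[Proposition~2.10]{AG}). Hence $H\in L^2(\Omega)$.
\end{proof}

\section{The upper bound}\label{sec:ub}

Throughout this section $A\in K$ is fixed.

\subsection{Polyhedral dislocations}

\begin{proposition}\label{prop:ub}
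Let $\mu\in\MB(\R^3)$ be polyhedral with $\supp\mu\cap\partial\Omega$ finite, and let
$H\in L^2(\Omega;\R^{3\times3})$ with $\curl H=0$. Set $\mu_\eps:=\eps\mu\LL\Omega$. There are
$\beta_\eps$ such that $(\beta_\eps-A)/(\eps\sqrt L)\to H$ strongly in $L^q(\Omega)$ and
\begin{equation*}
 \limsup_{\eps\to0}F_\eps[\mu_\eps,\beta_\eps]\le\int_\Omega V_A(H)\,dx+I_{\psi_A}(\mu,\Omega).
\end{equation*}
\end{proposition}

\begin{proof}
Write $\mu=\sum_ib_i\otimes t_i\,\calH^1\LL s_i$. Constants may depend on $\mu$.

\emph{Step 1. Construction.} Let $(r_i,\theta_i,z_i)$ be cylindrical coordinates in which
$s_i=\{r_i=0,\ 0\le z_i\le\ell_i\}$, and set $d_i:=z_i\wedge(\ell_i-z_i)$. For small $\sigma>0$
the double cones $D_i:=\{r_i<\sigma d_i\}$ are pairwise disjoint. Let $G_i$ be the optimal
profile for $\C^A$ and $(b_i,t_i)$, and define
\begin{equation*}
 \zeta_i:=\Big(1-\frac{r_i}{\sigma d_i}\Big)\chi_{D_i},\qquad
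 \xi:=\sum_i\zeta_i\,\frac{G_i(\theta_i)}{r_i}.
\end{equation*}
Away from the endpoints of $s_i$ the function $\zeta_i$ is locally Lipschitz, and on the axis it
equals $\chi_{s_i}$. By \eqref{eq:curlG} and the product rule,
\begin{equation}\label{eq:nu}
 \curl\xi=\mu+\nu,\qquad\nu:=\sum_i\nabla\zeta_i\times\frac{G_i}{r_i},\qquad
 |\nu|\le\sum_i\frac c{r_id_i}\,\chi_{D_i}.
\end{equation}
The endpoints do not contribute to $\curl\xi$: cutting off a ball of radius $\delta$ around one
of them creates an error of order $\delta^{-1}\int_{B_\delta}r^{-1}dx\le c\delta$. Now
\begin{equation*}
 \int_{D_i}(r_id_i)^{-6/5}dx\le c\int_0^{\ell_i/2}z^{-6/5}\int_0^{\sigma z}r^{-1/5}\,dr\,dz
 \le c\int_0^{\ell_i/2}z^{-2/5}\,dz<\infty .
\end{equation*}
So $\nu\in L^{6/5}(\R^3)$, and $\Div\nu=0$ by \eqref{eq:nu}. By the
Hardy--Littlewood--Sobolev inequality $w:=\curl(-\Delta)^{-1}\nu$ is in $L^2(\R^3)$, and
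$\curl w=\nu$. We set
\begin{equation*}
 \beta_\eps:=A+\eps\sqrt L\,H+\eps(\xi-w).
\end{equation*}
Then $\curl\beta_\eps=\mu_\eps$ in $\Omega$. The strong convergence holds because
$\xi-w\in L^q(\Omega)$. Since $\supp\mu\cap\partial\Omega$ is finite, the closure of
$\supp\mu\cap\Omega$ is a finite union of segments which meet only at endpoints. It has no
endpoints in $\Omega$ because $\Div\mu=0$. Hence $\mu_\eps$ is $(h_\eps,\alpha_\eps)$-dilute for
small $\eps$.

\emph{Step 2. The energy.} Define the core $N_\eps:=\bigcup_i(D_i\cap\{r_i<\eps L\})$ and
\begin{equation*}
 \tilde H_\eps:=H-\frac w{\sqrt L},\qquad X_\eps:=\frac\xi{\sqrt L}\,\chi_{\Omega\setminus N_\eps}.
\end{equation*}
Then $\tilde H_\eps\to H$ in $L^2(\Omega)$ and $|\tilde H_\eps|\le|H|+|w|$. By \eqref{eq:growth}
and \eqref{eq:Phi2} the core is negligible:
\begin{equation*}
 \frac1{\eps^2L}\int_{\Omega\cap N_\eps}W(\beta_\eps)\,dx
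 \le c\,\frac{1+\log L}L+c\int_{\Omega\cap N_\eps}|\tilde H_\eps|^2dx\to0 .
\end{equation*}
Fix $\delta\in(0,1)$. A point of $\Omega\cap D_i$ with $r_i<\delta$ projects to a point of
$s_i\cap(\Omega)_\delta$, and $\xi$ is bounded on $D_i\cap\{r_i\ge\delta\}$. Integration in
cylindrical coordinates gives, for small $\eps$,
\begin{equation*}
 \int_\Omega V_A(X_\eps)\,dx\le\frac{\log(\delta/\eps L)}L
 \sum_i\psi_A(b_i,t_i)\,\calH^1(s_i\cap(\Omega)_\delta)+\frac{c(\delta)}L .
\end{equation*}
Letting $\eps\to0$ and then $\delta\to0$ we get
$\limsup_\eps\int_\Omega V_A(X_\eps)\,dx\le I_{\psi_A}(\mu,\Omega)$. In the same way $X_\eps$ is
bounded in $L^2$. As $X_\eps\to0$ in $L^1$, it follows that $X_\eps\weakto0$ in $L^2$, and so
\begin{equation}\label{eq:ubquad}
 \limsup_{\eps\to0}\int_\Omega V_A(\tilde H_\eps+X_\eps)\,dx
 \le\int_\Omega V_A(H)\,dx+I_{\psi_A}(\mu,\Omega).
\end{equation}
In $\Omega\setminus N_\eps$ we have $\beta_\eps-A=\eps\sqrt L(\tilde H_\eps+X_\eps)$ and
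$\eps\sqrt L|X_\eps|\le c/L$. Bounding a sum by twice its larger term, we obtain from
\eqref{eq:taylor} that on this set
\begin{equation*}
 \frac{W(\beta_\eps)}{\eps^2L}\le V_A(\tilde H_\eps+X_\eps)+4\omega(c/L)\,|X_\eps|^2
 +4\omega\big(2\eps\sqrt L|\tilde H_\eps|\big)\,|\tilde H_\eps|^2 .
\end{equation*}
The second term tends to $0$ in $L^1(\Omega)$, and so does the third by dominated convergence.
We conclude by \eqref{eq:ubquad}.
\end{proof}

\subsection{Approximation by polyhedral dislocations}

A statement of the following kind is also used in \cite{CGO,CGMar}. We derive it from
Theorem~\ref{thm:currents}. The only point is that $\psi_A$ is quadratic in $b$, whereas the
density theorem controls only the mass.

\begin{lemma}\label{lem:poly}
For every $\mu\in\MB(\Omega)$ there are polyhedral $\mu_j\in\MB(\R^3)$ such that
$\supp\mu_j\cap\partial\Omega$ is finite, $\mu_j\weakstarto\mu$ in $\Omega$, and
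$\limsup_jI_{\psi_A}(\mu_j,\Omega)\le I_{\psi_A^\rel}(\mu,\Omega)$.
\end{lemma}

\begin{proof}
Write $\psi:=\psi_A$. Since $I_\psi$ controls the mass and weak-$*$ convergence is metrizable on
bounded sets, we may take diagonal sequences. By Theorem~\ref{thm:currents}(\ref{it:rel}) it is
then enough to prove the claim with $I_\psi(\mu,\Omega)$ on the right-hand side. Extend $\mu$ to
$\R^3$ with $|\mu|(\partial\Omega)=0$, and let
\begin{equation*}
 \phi(b,t):=\min\Big\{\sum_{k=1}^n\psi(b_k,t):\ n\ge1,\ b_k\in\calB,\ \sum_{k=1}^nb_k=b\Big\}.
\end{equation*}
Then $\phi\le\psi$, $\phi$ is subadditive in $b$, and $\phi(b,t')\le(1+c|t-t'|)\phi(b,t)$.
Decomposing along a basis of $\calB$ gives $\phi(b,t)\le c|b|$, so $\phi$ is Lipschitz in $b$.
Therefore the polyhedral measures $P_j$ of Theorem~\ref{thm:currents}(\ref{it:dens}), with
$\delta=1/j$, satisfy $P_j\weakstarto\mu$ and
\begin{equation*}
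 I_\phi(P_j,\overline\Omega)\le\Big(1+\frac cj\Big)I_\phi\big(\mu,(\Omega)_{2/j}\big)+\frac cj
 \ \longrightarrow\ I_\phi(\mu,\Omega)\le I_\psi(\mu,\Omega).
\end{equation*}

Fix $j$. For a segment $[x,y]$ of $P_j$ with Burgers vector $b$ and tangent $t$, take nonzero
$b_1,\dots,b_n$ which attain $\phi(b,t)$. Replace the segment by the broken lines
$[x,y_k]\cup[y_k,y]$ with Burgers vectors $b_k$, where the points $y_k$ are close to the
midpoint. Do this for all segments, with the new points in general position, so that no two of
the new segments overlap. After subdivision the new measure is polyhedral, and it is
divergence-free. Then translate it by a small vector $v$. For almost every $v$ its support meets
$\partial\Omega$ in a finite set: since $\calH^2(\partial\Omega)<\infty$, the area formula shows
that almost every line with a given direction meets $\partial\Omega$ finitely often.

As the $y_k$ tend to the midpoints and $v\to0$, these measures converge weakly-$*$ to $P_j$. By
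continuity of $\psi$ in $t$, the upper limit of their energies $I_\psi(\cdot,\Omega)$ is at most
$I_\phi(P_j,\overline\Omega)$. A diagonal sequence has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compactness follows from Proposition~\ref{prop:cpt}. In finite kinematics we set
$Q_\eps:=A_\eps$ and pass to a subsequence along which it converges. In infinitesimal kinematics
we subtract $A_\eps$ from $\beta_\eps$.

For the lower bound we may assume that the lower limit of the energies is finite, and pass to a
subsequence which attains it. Then Proposition~\ref{prop:lb} applies.

For the upper bound let $\mu\in\MB(\Omega)$, $A\in K$, and $H\in L^2(\Omega;\R^{3\times3})$ with
$\curl H=0$. Take $\mu_j$ from Lemma~\ref{lem:poly}, and let $(\mu^j_\eps,\beta^j_\eps)$ be the
pairs given by Proposition~\ref{prop:ub} for $\mu_j$ and $H$. If $j(\eps)\to\infty$ slowly
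enough, then $\mu_\eps^{j(\eps)}/\eps=\mu_{j(\eps)}\LL\Omega\weakstarto\mu$, the strains
$\beta_\eps^{j(\eps)}$ satisfy \eqref{eq:convH} with $A_\eps=A$, and
\begin{equation*}
 \limsup_{\eps\to0}F_\eps\big[\mu_\eps^{j(\eps)},\beta_\eps^{j(\eps)}\big]\le F_0[\mu,H,A].
 \qedhere
\end{equation*}
\end{proof}

\end{document}
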